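\documentclass[aps,pre,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Width and information content of singular measures in a minimal model of turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A mode coupled to its second harmonic supports a direct or an inverse cascade, depending on which of the two is pumped by noise and which is damped. The steady state turns singular as the Reynolds number $\chi$ grows. We resolve this singularity, with proofs that start from the full equations. For the direct cascade we find an explicit density of finite width that approximates the steady state in relative entropy. The mutual information between the modes is $\frac12\ln(\pi\chi/8e)+O(\chi^{-1/4})$, and the entropy deficit is asymptotically $\ln\chi$ plus an explicit constant. In the inverse cascade the mutual information is again $\frac12\ln\chi+O(1)$, and it is asymptotically larger by at least one bit. The entropy deficit of that cascade, however, grows linearly with $\chi$.
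\end{abstract}
\maketitle

\section{Introduction}

A flux of energy lowers the entropy of a system and correlates its parts. In wave turbulence this is expected to make the measure in phase space singular \cite{SF}. Vladimirova, Shavit, Belan and Falkovich \cite{VSBF} proposed to study the effect on two modes in a $1{:}2$ resonance, with complex envelopes obeying
\begin{equation}
\dot b_1=-2iVb_1^*b_2-\gamma_1b_1+\xi_1,\qquad
\dot b_2=-iVb_1^2-\gamma_2b_2+\xi_2,\qquad V>0.
\label{model}
\end{equation}
The direct cascade has $\gamma_1=\xi_2=0$, and the inverse cascade has $\gamma_2=\xi_1=0$. The remaining damping rate is called $\gamma$. The remaining force is a circular Gaussian white noise with $\av{\xi(t)\xi^*(t')}=P\delta(t-t')$. In both cases the analog of the Reynolds number is
\begin{equation}
\chi=\gamma^3/(PV^2).
\end{equation}

Let $\mathcal P(b_1,b_2)$ be the steady density with respect to area in each complex plane. We write $S_{12}=-\av{\ln\mathcal P}$ for its entropy, $S_1,S_2$ for the one-mode entropies, and $n_k=\av{|b_k|^2}$. Our subjects are the mutual information and the entropy deficit,
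\begin{equation}
I_{12}=S_1+S_2-S_{12},\qquad
\Delta S=\ln\frac{\pi^2e^2(n_1+2n_2)^2}{8}-S_{12}.
\label{defs}
\end{equation}
The first term of $\Delta S$ is the entropy of thermal equilibrium at the same energy $n_1+2n_2$. Neither quantity depends on the units of the amplitudes.

The main result of Ref.~\cite{VSBF} is the measure of the direct cascade at $\chi\to\infty$, obtained by adiabatic elimination of the damped mode:
\begin{equation}
\mathcal P\propto\exp\Bigl(-\frac{2V^2|b_1|^4}{P\gamma}\Bigr)\,
\delta\Bigl(b_2+\frac{iV}{\gamma}b_1^2\Bigr).
\label{old}
\end{equation}
This measure has infinite $I_{12}$ and $\Delta S$. Their values at finite $\chi$ depend on the profile hidden in the delta function, for which Ref.~\cite{VSBF} gave an order-of-magnitude estimate. That work also observed logarithmic growth of $I_{12}$ numerically in both cascades, and described the bursts of the inverse one.

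Parfenyev, Mogilevskiy and Falkovich \cite{PMF} later bounded the moments by sum-of-squares optimization, assuming a steady state with finite moments. Their bounds support Eq.~(\ref{old}). For the inverse cascade they found the scaling $\av{|b_1|^{2k}}\propto\chi^{k-1}$ numerically, and argued heuristically that $b_1$ is exponentially small between bursts. They obtained upper bounds on those moments only in an approximation with a locked phase, and did not consider entropies. Logarithmic growth of information has also been argued for long chains of modes \cite{FKV}. In mathematics, steady states of related partially damped systems are constructed in Refs.~\cite{BL,FGH,HLNS}.

Here we find the profile behind Eq.~(\ref{old}), and with it $I_{12}$ and $\Delta S$ including the additive constants. We then prove the growth laws of both quantities in the inverse cascade. The main tool is an exact value of the Fisher information. Combined with entropy inequalities it bounds the entropy from below, which moment bounds alone cannot do.

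Section~\ref{sec:exact} collects relations that hold at finite $\chi$. Section~\ref{sec:large} treats the two cascades at large $\chi$, in order of decreasing entropy. Section~\ref{sec:con} compares them and says what remains open. Technical parts of the proofs are in the Appendix.

\section{Distance from thermal equilibrium}
\label{sec:exact}

We show in the Appendix that the direct cascade has a unique steady state for every $\chi$, and the inverse cascade for $\chi\ge192$. All polynomial moments are finite. The density is smooth, except possibly on the plane $b_1=0$ in the inverse cascade. By uniqueness it is invariant under $(b_1,b_2)\to(e^{i\phi}b_1,e^{2i\phi}b_2)$, and in particular it is even in $b_1$.

We denote by $L$ the generator of the process. Stationarity gives $\av{Lf}=0$; Appendix~\ref{app:gen} justifies this for the functions we use. We define $\Gamma(f)$ by It\^o's formula, $Lg(f)=g'(f)Lf+g''(f)\Gamma(f)$. The symbols $S(X|Y)$, $\av{X|Y}$ and $\mathcal D(f|g)$ stand for conditional entropy, conditional mean and relative entropy. Positive constants $c,C$ may change from line to line and do not depend on $\chi$ when $\chi$ is large.

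Damping contracts phase volume at the rate $2\gamma$, and the interaction conserves it. Noise must restore the lost entropy. This fixes the Fisher information along the pumped mode:
\begin{equation}
J=\av{|\nabla\ln\mathcal P|^2}=8\gamma/P,
\label{fisher}
\end{equation}
where $\nabla$ is the gradient in the plane of that mode. Equation~(\ref{fisher}) is an instance of the known identity between Fisher information and the sum of Lyapunov exponents; see Bedrossian, Blumenthal and Punshon-Smith \cite{BBP}. A proof for our setting is in Appendix~\ref{app:gen}.

Stam's inequality \cite{Stam} states that a density on $\mathbb R^d$ with finite variance and Fisher information $J$ has entropy
\begin{equation}
S\ge\frac d2\ln\frac{2\pi ed}{J}.
\label{stam}
\end{equation}
By Jensen's inequality the same holds for a conditional entropy, with $J$ averaged over the condition. Hence the entropy of the pumped mode, given the damped one, is at least $\ln(\pi eP/2\gamma)$. Its unconditional entropy is at most $\ln(\pi en)$, where $n$ is its occupation number. Energy balance gives $n_2=P/4\gamma$ in the direct cascade and $n_1=P/\gamma$ in the inverse one. Therefore, in both cascades,
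\begin{equation}
I_{12}\le\Bigl|\ln\frac{n_1}{2n_2}\Bigr|.
\end{equation}
The modes can be correlated only to the extent that equipartition is broken.

\section{Turbulent cascades at large Reynolds number}
\label{sec:large}

\subsection{Direct cascade}
\label{sec:dir}

Consider the normalized density
\begin{equation}
\mathcal P_*=\sqrt{\frac{2\gamma}{\pi^3P}}\,\frac{e^{-2\gamma|b_2|^2/P}}{|b_2|}\times
\frac{\gamma}{\pi P}\sum_\pm\exp\Bigl(-\frac{2\gamma}{P}\Bigl|b_1\mp\sqrt{i\gamma b_2/V}\Bigr|^2\Bigr).
\label{profile}
\end{equation}
At a given $b_2$, the pumped mode fluctuates around two points with variance $P/2\gamma=2n_2$, which is its equipartition value. We shall prove that, as $\chi\to\infty$,
\begin{align}
&\mathcal D(\mathcal P|\mathcal P_*)\to0,\label{R1}\\
&I_{12}=\frac12\ln\frac{\pi\chi}{8e}+O(\chi^{-1/4}),\label{R2}\\
&S_{12}=2\ln\frac{P}{2\gamma}+\frac52\ln\pi+\frac{3-\gamma_E}{2}+o(1),\label{R3}\\
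&\Delta S=\ln\frac\chi4-\frac32\ln\pi+\frac{1+\gamma_E}{2}+o(1),\label{R4}
\end{align}
where $\gamma_E$ is Euler's constant.

Put $\ep=\chi^{-1/2}$, $b_1=(P/\gamma\ep)^{1/2}u$ and $b_2=-i(P/\gamma)^{1/2}v$. With time in units of $1/\gamma\ep$,
\begin{equation}
\dot u=-2u^*v+\zeta,\qquad \ep\dot v=u^2-v,
\end{equation}
where $\zeta$ is a complex white noise of unit intensity. Now $\Gamma(f)=|\partial f/\partial u|^2$, and the Fisher information along $u$ is $8/\ep$.

Denote $x=|u|^2$, $r=|v|$, $y=r^2$, $K=\re(u^{*2}v)$ and $W=|v-u^2|^2=y+x^2-2K$. Then
\begin{equation}
Lx=1-4K,\qquad \Gamma(x)=x,\qquad Ly=\frac2\ep(K-y),\qquad LK=\frac{x^2-K}{\ep}-4xy.
\label{Ldir}
\end{equation}
These give $LW=-2W/\ep+4x+8x(y-K)$. The last term is removed by passing to $\Phi=W+4\ep xy+4\ep^2y^2$:
\begin{equation}
L\Phi=-2W/\ep+4x+4\ep y-16\ep y^2.
\label{LPhi}
\end{equation}
Averaging Eqs.~(\ref{Ldir}) and (\ref{LPhi}), we get the exact relations
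\begin{equation}
\av K=\av y=\tfrac14,\qquad
\av W=\av{x^2}-\tfrac14=2\ep\av x-8\ep^2\operatorname{Var}y.
\label{width}
\end{equation}
By Appendix~\ref{app:dirmom}, every moment of $x$ and $y$ is bounded uniformly in $\ep\le1$. In particular $\av W\le C\ep$.

\emph{The pumped mode.} Let $f_1$ be the density of $x$, and let
\[
f_0(t)=\sqrt{8/\pi}\,e^{-2t^2}\quad(t>0),\qquad
s_0=-\int f_0\ln f_0\,dt=\tfrac12\ln(\pi e/8).
\]
Stationarity of a function of $x$ with derivative $\varphi(x)/x$ gives $\av{\varphi'}=4\av{\varphi K/x}$. Thus $f_1'=-4\av{K/x\,|\,x}f_1$. Since $|K|/x\le r$,
\begin{equation}
f_1\le\int|f_1'|\,dx\le4\av r\le2,\qquad\text{so that}\qquad\av{|u|^{-3/2}}\le C.
\label{f1bound}
\end{equation}
The Gaussian logarithmic Sobolev inequality \cite{Gross}, applied to even extensions, reads $\mathcal D(f_1|f_0)\le\frac18\av{(f_1'/f_1+4x)^2}$. Because $|K/x-x|^2\le W$, it gives $\mathcal D(f_1|f_0)\le2\av W$. With Eq.~(\ref{width}),
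\begin{equation}
S(u)=\ln\pi+s_0+2\av W-\mathcal D(f_1|f_0)=\ln\pi+s_0+O(\ep).
\label{Su}
\end{equation}
It also follows that $f_1\to f_0$ in $L^1$ and $\av x\to(2\pi)^{-1/2}$. The relative squared width of the measure is therefore
\begin{equation}
\frac{\av{|b_2+iVb_1^2/\gamma|^2}}{n_2}=4\av W=\sqrt{\frac{32}{\pi\chi}}\,[1+o(1)].
\end{equation}
This corrects the estimate $1/\chi$ in the preprint of Ref.~\cite{VSBF}. That estimate assigns a finite variance to $\dot b_1$, which contains white noise.

\emph{Distance to the singular surface.} Let $\sigma$ be the square root of $v$ nearest to $u$, and put $\delta=u-\sigma$. Then $\re(u/\sigma)\ge0$ and $|u|\le|\sigma|+|\delta|$, so
\begin{equation}
\re(u/\sigma)\ge1-\min(1,|\delta|/|\sigma|)\ge1-2|\delta|/|u|.
\label{geom}
\end{equation}
Since $\ep\dot\sigma=\delta(u+\sigma)/2\sigma$, wherever $\sigma$ is smooth we have
\[
L|\delta|^2=1-4\re(\delta^*u^*v)-\frac{|\delta|^2}{\ep}\bigl[1+\re(u/\sigma)\bigr],\qquad
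\Gamma(|\delta|^2)=|\delta|^2.
\]
The function $|\delta|^{2k}$, with integer $k\ge1$, is continuous. Its $v$-derivatives are locally $O(r^{-1/2})$ and hence locally integrable. At fixed $v$ it is the minimum of two smooth functions of $u$, so the singular part of its Laplacian in $u$ is nonpositive. The steady density is smooth, so stationarity can be used in the sense of distributions. It shows that the regular part of $L|\delta|^{2k}$ has a nonnegative mean:
\begin{equation}
\av{|\delta|^{2k}[1+\re(u/\sigma)]}\le\ep\av{|\delta|^{2k-2}(k+4|\delta||u|r)}.
\label{deltak}
\end{equation}
Since $|\delta|^2\le x+r$, the last factor has bounded moments. H\"older's inequality then gives $\av{|\delta|^{2k}}\le C_k\ep^k$. Together with Eq.~(\ref{f1bound}), it also gives
\begin{equation}
\av{|\delta|^3/|u|}\le\av{|\delta|^9}^{1/3}\av{|u|^{-3/2}}^{2/3}\le C\ep^{3/2}.
\label{cubic}
\end{equation}
Inserting Eqs.~(\ref{geom}) and (\ref{cubic}) into Eq.~(\ref{deltak}) with $k=1$, we obtain
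\begin{equation}
\av{|\delta|^2}\le\frac\ep2(1+C\sqrt\ep).
\label{delta2}
\end{equation}

The second factor of Eq.~(\ref{profile}) corresponds to the conditional density
$p_*(u|v)=(\pi\ep)^{-1}\sum_\pm e^{-2|u\mp\sigma|^2/\ep}$.
Let $\mathcal D_c\ge0$ be the relative entropy of the true conditional law with respect to $p_*$, averaged over $v$. Keeping only the larger term of the sum, we find
\begin{equation}
S(u|v)+\mathcal D_c=-\av{\ln p_*}\le\ln(\pi\ep)+\frac2\ep\av{|\delta|^2}\le\ln(\pi e\ep)+C\sqrt\ep.
\label{upper}
\end{equation}

\emph{The matching lower bound.} Stam's inequality gives only $S(u|v)\ge\ln(\pi e\ep/2)$. The missing bit is the choice between the two roots. To recover it we separate the two peaks smoothly, as in the IMS localization formula of quantum mechanics \cite{CFKS}.

Fix a root $\sigma_0(v)$ and put $\tau=\re(u\sigma_0^*)/\sqrt{\ep r}$. Let $\omega_\pm=\sin[\pi(1\pm\tau)/4]$ for $|\tau|\le1$, continued by constants outside this strip. Then $\omega_+^2+\omega_-^2=1$. In the strip $x\le\ep+|\delta|^2$, so by H\"older's inequality its probability satisfies
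\[
\Pi\le\av{(\ep+|\delta|^2)^{1/2}/|u|}\le C\sqrt\ep.
\]
Attach to $(u,v)$ a random label $\varsigma=\pm$ with probabilities $\omega_\pm^2$. The density is even in $u$, so both labels are equally likely given $v$. The label is determined by $(u,v)$ outside the strip. Hence
\[
S(u|v)=S(u|v,\varsigma)+S(\varsigma|v)-S(\varsigma|u,v)\ge S(u|v,\varsigma)+(1-\Pi)\ln2.
\]
Given $v$ and the label, $u$ has the density $2\omega_\pm^2p(u|v)$, where $p(u|v)$ is the true conditional density. Its averaged Fisher information is
\[
\sum_\pm\av{|\omega_\pm\nabla\ln p+2\nabla\omega_\pm|^2}=\frac8\ep+\frac{\pi^2\Pi}{4\ep},
\]
because the cross terms cancel. Equation~(\ref{stam}) with $d=2$ now yields
\begin{equation}
S(u|v)\ge\ln(\pi e\ep)-C\sqrt\ep.
\label{lower}
\end{equation}

Equations~(\ref{upper}) and (\ref{lower}) show that $S(u|v)=\ln(\pi e\ep)+O(\sqrt\ep)$ and $\mathcal D_c=O(\sqrt\ep)$. Since $I_{12}=S(u)-S(u|v)$, Eq.~(\ref{Su}) proves Eq.~(\ref{R2}).

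For the total entropy we must also exclude fine structure in the density $f_2$ of $r$. Appendix~\ref{app:damped} does so, by proving
\begin{equation}
\mathcal D(f_2|f_0)\to0,\qquad
\av{\ln r}\to\lambda_0=\int f_0(t)\ln t\,dt=-\tfrac12(\gamma_E+3\ln2).
\label{f2}
\end{equation}
The phase of $v$ is uniform, so $\mathcal D(\mathcal P|\mathcal P_*)=\mathcal D(f_2|f_0)+\mathcal D_c$. This proves Eq.~(\ref{R1}). Since $\av y=1/4$, we also have $S(v)\to\ln2\pi+s_0+\lambda_0$. Returning to the original variables,
\[
S_{12}=S(v)+S(u|v)+\ln\frac{P^2}{\gamma^2\ep},\qquad
n_1+2n_2=\frac P\gamma\sqrt{\frac{\chi}{2\pi}}\,[1+o(1)].
\]
These give Eqs.~(\ref{R3}) and (\ref{R4}).

At fixed $P/\gamma$, the entropy itself thus has a finite limit. The deficit diverges because the energy grows while the occupied volume does not. To leading order, half of the deficit is mutual information and half is the unequal sharing of energy.

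\subsection{Inverse cascade}
\label{sec:inv}

For the inverse cascade we shall prove that, as $\chi\to\infty$,
\begin{align}
&\frac12\ln\frac{\pi\chi}{2e}-o(1)\le I_{12}\le\frac12\ln\chi+C,\label{R5}\\
&c\chi\le\Delta S\le C\chi,\qquad
\frac{\Delta S}{\chi}=\frac12\av{r^3-r^2}+o(1),\label{R6}
\end{align}
where now $r=2V|b_2|/\gamma$. The lower bound in Eq.~(\ref{R5}) exceeds Eq.~(\ref{R2}) by $\ln2$.

Put $\kappa=4/\chi$, $b_1=\gamma u/(\sqrt2V)$ and $b_2=i\gamma v/2V$. With time in units of $1/\gamma$,
\begin{equation}
\dot u=u^*v-u,\qquad \dot v=-u^2+\sqrt\kappa\,\zeta.
\end{equation}
Again $x=|u|^2$, $r=|v|$ and $y=r^2$. We also introduce $\ell=\ln x$, $N=x+y$ and $a+iq=vu^{*2}/x$. Phase locking at $\arg(b_1^2b_2^*)=-\pi/2$ means $q=0$ and $a>0$. In these variables, without approximation,
\begin{equation}
L=2(a-1)\partial_\ell+(2q^2-x)\partial_a-2aq\,\partial_q+\frac\kappa4(\partial_a^2+\partial_q^2).
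\label{Linv}
\end{equation}
In particular $LN=\kappa-2x$ and $\Gamma(N)=\kappa y$. The natural variable for the damped mode is $Y=\kappa\ell$. Appendix~\ref{app:inv} proves that for every $k$
\begin{equation}
\av{N^k}+\av{|Y|^k}\le C_k.
\label{invmom}
\end{equation}

\emph{Exact averages.} Stationarity of $\ell$, $N$, $x$, $a$ and $q^2$ gives
\begin{equation}
\av a=1,\qquad\av x=\av{ax}=\frac\kappa2,\qquad\av{q^2}=\frac\kappa4,\qquad\av{aq^2}=\frac\kappa8.
\label{exact}
\end{equation}
So the drift $w=(2q^2-x)/\kappa$, although huge during bursts, obeys $\av{|w|}\le1$. The density $f_a$ of $a$ satisfies $f_a'=4\av{w|a}f_a$. Its total variation is at most $4$, and hence $f_a\le2$.

Next, for $\eta>0$ we have $L\sqrt{y+\eta}\ge\kappa/(4\sqrt{y+\eta})-x$. Averaging and letting $\eta\to0$ gives the first of the bounds
\begin{equation}
\av{1/r}\le2,\qquad\Pr(a<0)\le C\kappa^{1/3}.
\label{lock}
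\end{equation}
The second is proved at the end of Appendix~\ref{app:inv}.

\emph{Regularity in the slow variables.} The key step is to show that the joint law of $(Y,a)$ does not concentrate as $\kappa\to0$. On functions of these two variables,
\[
L/\kappa=L_0+w\,\partial_a,\qquad L_0=2(a-1)\partial_Y+\tfrac14\partial_a^2.
\]
The operator $L_0$ describes a randomly accelerated particle. Its propagator, found by Kolmogorov \cite{Kolm}, is Gaussian with mean $(Y+2(a-1)t,\,a)$, variances $2t^3/3$ and $t/2$, and covariance $t^2/2$. By scaling, its $L^{5/4}$ norm is $Ct^{-2/5}$. The same norm of its derivative with respect to the initial $a$ is $Ct^{-9/10}$.

For a smooth $\varphi(Y,a)$ of compact support put $\varphi_t=e^{tL_0}\varphi$. Stationarity gives $d\av{\varphi_t}/dt=-\av{w\,\partial_a\varphi_t}$. By H\"older's inequality and $\av{|w|}\le1$,
\[
|\av\varphi|\le\sup|\varphi_1|+\int_0^1\sup|\partial_a\varphi_t|\,dt\le C\|\varphi\|_{L^5}.
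\]
By duality, the density $\varrho(Y,a)$ satisfies $\int\varrho^{5/4}\le C$. Jensen's inequality then gives $S(Y,a)\ge-4\ln\int\varrho^{5/4}\ge-C$. On the other hand $S(Y,a)\le S(Y)+S(a)$, and both terms are bounded above by Eq.~(\ref{invmom}). Therefore
\begin{equation}
S(Y)=O(1),\qquad S(a|Y)=O(1).
\label{slow}
\end{equation}

At fixed $u$, the pair $(a,q)$ is a rotation of $v$. By Eq.~(\ref{fisher}), the Fisher information along $q$ is thus at most $8/\kappa$. Stam's inequality with $d=1$ and the value of $\av{q^2}$ give
\[
\tfrac12\ln(\pi e\kappa/4)\le S(q|a,Y)\le\tfrac12\ln(\pi e\kappa/2).
\]
By symmetry, $\arg u$ is uniform and independent of $(Y,a,q)$. Consequently
\begin{align}
S(v|u)&=S(a|Y)+S(q|a,Y)=-\tfrac12\ln\chi+O(1),\label{Svu}\\
S(u)&=\ln\pi+S(Y)-\ln\kappa+\av\ell=\av\ell+\ln\chi+O(1).\label{Suinv}
\end{align}

\emph{Mutual information.} The upper bound in Eq.~(\ref{R5}) follows from Eq.~(\ref{Svu}) and $S(v)\le\ln(\pi e\av y)\le C$.

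For the lower bound let $\vartheta=\arg(a+iq)$. Keeping only the phase of $u^2$ cannot increase the information, so $I_{12}\ge\ln2\pi-S(\vartheta|r)$. On each half circle of fixed sign of $a$, the variable $q$ is a coordinate with $|\partial q/\partial\vartheta|=|a|$. Hence
\[
S(\vartheta|r)\le S(\operatorname{sign}a)+\tfrac12\ln(2\pi e\av{q^2})-\av{\ln r}+\tfrac12\av{\ln(1+q^2/a^2)}.
\]
By Eq.~(\ref{lock}), the first term tends to zero and $-\av{\ln r}\le\ln2$. Since $\ln(1+t)\le4t^{1/4}$, the last term is at most $2\av{q^2}^{1/4}\av{|a|^{-2/3}}^{3/4}$. This tends to zero because $f_a\le2$. Thus $S(\vartheta|r)\le\frac12\ln(2\pi e\kappa)+o(1)$, which completes the proof of Eq.~(\ref{R5}).

\emph{Entropy deficit.} In the variables $(u,v)$ the equilibrium entropy is $2\ln(\pi e\av N/2)$. It is $O(1)$, since $1=\av a^2\le\av N\le C$. Equations~(\ref{Svu}) and (\ref{Suinv}) then give
\begin{equation}
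\Delta S=-\frac\chi4\av Y-\frac12\ln\chi+O(1).
\label{dSinv}
\end{equation}
Every density on the line obeys $\av{|Y|}\ge e^{S(Y)}/2e$. So $c\le\av{|Y|}\le C$ by Eqs.~(\ref{invmom}) and (\ref{slow}). The positive part of $Y$ is at most $\kappa x$, whose mean is $\kappa^2/2$. Hence $c\le-\av Y\le C$ at large $\chi$, which proves the first part of Eq.~(\ref{R6}).

For the second part, average $L(\ell N)=2(a-1)N+\ell(\kappa-2x)$ and use Eq.~(\ref{exact}):
\begin{equation}
-\av Y=2\av{a^3-a^2}-\kappa/4-2\av{x\ln x}.
\label{Yexact}
\end{equation}
Stationarity of $N^k$ gives
\begin{equation}
2\av{x^k}\le2\av{xN^{k-1}}\le k\kappa\av{N^{k-1}}\le C_k\kappa.
\label{xk}
\end{equation}
The mean $\av{x\ln x}$ lies between $\av x\ln\av x$ and $\av{x^2}$, so it tends to zero. By Eqs.~(\ref{exact}) and (\ref{lock}), $r-a\to0$ in probability. Since all moments are bounded, we may replace $a$ by $r$ in Eq.~(\ref{Yexact}) with an error $o(1)$. This proves Eq.~(\ref{R6}). The deficit can thus be measured by observing the pumped amplitude alone.

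Equation~(\ref{xk}) also settles the scaling found numerically in Ref.~\cite{PMF}. Stationarity of $ax$ and $N^2$ gives $3\av{x^2}=\kappa(\av{N+y}-1)\ge\kappa$, a bound known from that work. H\"older's inequality extends it to $\av{x^k}\ge\av{x^2}^{k-1}/\av x^{k-2}\ge c_k\kappa$. Hence, for every integer $k\ge1$,
\begin{equation}
c_k\chi^{k-1}\le\av{|b_1|^{2k}}/n_1^k\le C_k\chi^{k-1}.
\end{equation}

\section{Conclusion}
\label{sec:con}

The main result is the density (\ref{profile}), which resolves the singular measure (\ref{old}) of Ref.~\cite{VSBF}. It is accurate enough to give the mutual information and the entropy of the direct cascade with their constants. The proof works because each of its two peaks has asymptotically the least entropy that the balance (\ref{fisher}) allows.

Both cascades have $I_{12}=\frac12\ln\chi+O(1)$, for different reasons. In the direct cascade two directions are squeezed, each to a relative width $\chi^{-1/4}$. In the inverse cascade only the relative phase is squeezed, to a width $\chi^{-1/2}$. The entropy deficit separates the two cases: it is logarithmic in the first and linear in the second. Almost all of the deficit of the inverse cascade resides in the one-mode distribution of $b_1$, whose geometric mean amplitude is exponentially small in $\chi$. Histograms with bins uniform in $|b_1|^2$ cannot resolve it.

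For the inverse cascade we have determined the growth laws, but we have not proved that $\Delta S/\chi$ and $I_{12}-\frac12\ln\chi$ converge. That would require the limiting joint law of $(Y,a)$. The distribution at $\chi\to0$ also remains open for both cascades.

\appendix
\section{Appendix}

\subsection{Steady states and the entropy balance}
\label{app:gen}

The phase space is $\mathbb C^2$ for the direct cascade and $\{u\ne0\}$ for the inverse one. In the latter case the plane $u=0$ and its complement are both invariant. The plane carries no steady state, because $v$ is a Brownian motion there.

We use two standard facts. First, suppose that $\Lambda\ge0$ is smooth, $g\ge0$ is continuous, both have compact sublevel sets, and $L\Lambda\le C-g$. Then the process does not explode, a steady state exists, and every steady state has $\av g\le C$ \cite{MT}. Such functions are constructed in Appendices~\ref{app:dirmom} and \ref{app:inv}. Second, suppose that the noise directions and their repeated commutators with the drift and with each other span the tangent space everywhere. Suppose also that a suitable force can steer any point arbitrarily close to any other. Then the steady state is unique and has a smooth density \cite{RB}.

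Both conditions of the second fact hold. In the direct cascade, second derivatives of $u^2$ span the $v$ plane. Holding $u$ at a suitable constant steers $v$ anywhere, after which $u$ can be moved quickly to its target. In the inverse cascade, derivatives of $u^*v$ with respect to $v$ span the $u$ plane. Any smooth path $u(t)\ne0$ is realized by $v=(\dot u+u)/u^*$, and the end values of $v$ are set by those of $\dot u$.

Let $\Lambda$ now be the function $\Psi$ of Appendix~\ref{app:dirmom} or $Z$ of Appendix~\ref{app:inv}. All its moments are finite, and at fixed $\chi$ both $|L\Lambda|$ and $\Gamma(\Lambda)$ grow at most polynomially in $\Lambda$. Put $\eta_R=\eta_1(\Lambda/R)$, where $\eta_1$ is a smooth nonnegative cutoff equal to one near zero. For smooth $f$ we have $\av{L(f\eta_R)}=0$. Letting $R\to\infty$ gives $\av{Lf}=0$ whenever $f$, $Lf$ and $\Gamma(f)$ grow at most polynomially in $\Lambda$. The same cutoff justifies Eq.~(\ref{deltak}), with Fatou's lemma on its left side.

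To prove Eq.~(\ref{fisher}), take smooth functions $\theta_k\ge0$ with compact support in $(0,\infty)$ that increase to one. Define $\Theta$ by $\Theta(0)=\Theta'(0)=0$ and $\Theta''(t)=\theta_k(t)/t$. The Fokker--Planck equation $L^*\mathcal P=0$ implies, in the original units,
\[
L^*\Theta(\mathcal P)=\frac P4\,\theta_k(\mathcal P)\frac{|\nabla\mathcal P|^2}{\mathcal P}-2\gamma\int_0^{\mathcal P}\theta_k(t)\,dt.
\]
Integrate this against $\eta_R$. The left side gives $\int\Theta(\mathcal P)L\eta_R$. It vanishes as $R\to\infty$, since $0\le\Theta(\mathcal P)\le C_k\mathcal P$ and $\av{|L\eta_R|}\to0$. Monotone convergence as $k\to\infty$ then gives $PJ/4=2\gamma$.

\subsection{Moments in the direct cascade}
\label{app:dirmom}

Let $\Psi=\ep\Phi+x+2\ep y$. Equations~(\ref{Ldir}) and (\ref{LPhi}), together with $x^2\le2W+2y$, give
\[
L\Psi\le1+\ep^2/4+4\ep x-x^2-2y.
\]
Also $\Gamma(\Psi)\le3x(4\ep^2W+16\ep^4y^2+1)\le3\Psi(1+4\ep x)$. For $\ep\le1$ it follows that
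\[
L\Psi^k\le k\Psi^{k-1}(C_k-x^2/2-2y)\le C_k'-\tfrac14\Psi^{k-1}(x^2+y).
\]
The last step uses that $\Psi$ is bounded, uniformly in $\ep$, where $x^2+y\le4C_k$. This proves existence. Since $\Psi\ge x$, it also bounds all moments of $x$ uniformly. Stationarity of $y^k$ gives $\av{y^k}=\av{Ky^{k-1}}\le\av{xy^{k-1/2}}$, whence $\av{y^k}\le\av{x^{2k}}$. For $\ep>1$ the same argument works with constants depending on $\ep$.

\subsection{The damped mode in the direct cascade}
\label{app:damped}

We prove Eq.~(\ref{f2}). Write $u^2v^*/r=r+A+iB$ with real $A,B$, and define
\[
\mu(r)=\av{A^2|r}/\ep,\qquad\nu(r)=\av{B^2|r}/(\ep r),\qquad M=\mu f_2.
\]
We shall bound $f_2=M/\mu$ by estimating $M$ from above and $\mu$ from below.

The equations of motion give $Lr=A/\ep$ and $LA=B^2/(\ep r)-4xr-A/\ep$. Let $g$ be smooth with compact support in $r>0$. Stationarity of its primitive gives $\av{Ag}=0$. Stationarity of $Ag$ then gives $M'=(\nu-4r\av{x|r})f_2$. Since $M$ is integrable,
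\begin{equation}
M(t)=\av{(4xr-\nu)\mathbf 1_{r>t}}.
\label{M}
\end{equation}
Letting $t\to0$ and using $M\ge0$ and Eq.~(\ref{width}), we get
\begin{equation}
\av\nu\le4\av{xr}\le2\av{x^2+y}\le1+C\ep.
\label{nu}
\end{equation}

Let $h(r)$ be the entropy of $u$ at a given $v$, minus $\ln(\pi e\ep)$. By Eq.~(\ref{lower}), $\av h\ge-C\sqrt\ep$. Put $\delta\sigma^*/|\sigma|=\alpha+i\beta$, $\nu_\alpha=4\av{\alpha^2|r}/\ep$ and $\nu_\beta=4\av{\beta^2|r}/\ep$. At fixed $v$, the maps $u\mapsto(\alpha,\beta)$ and $u\mapsto(A,B)$ both identify $u$ with $-u$, which removes $\ln2$ from the entropy. Their Jacobians are $1$ and $4x$. Bounding the entropy of each image by that of a Gaussian with the same mean squares, we find
\begin{align}
\ln(\nu_\alpha\nu_\beta)&\ge2h(r),\label{g1}\\
\ln(r\mu\nu)&\ge2h(r)+2\av{\ln x|r}.\label{g2}
\end{align}

Equation~(\ref{delta2}) says that $\av{\nu_\alpha+\nu_\beta}\le2+C\sqrt\ep$. Since $t-1-\ln t\ge0$, Eq.~(\ref{g1}) implies $\av{\nu_\beta-1-\ln\nu_\beta}\le C\sqrt\ep$. Hence $\av{|\nu_\beta-1|}\to0$. Moreover, by Eq.~(\ref{geom}),
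\[
B^2/r=4\beta^2[\re(u/\sigma)]^2\ge4\beta^2-16|\delta|^3/|u|.
\]
With Eq.~(\ref{cubic}), this shows that the positive part of $1-\nu$ has vanishing mean.

Since $|x-r|^2\le W$, the law of $r$ converges weakly to $f_0$. The limit is continuous and the moments are bounded. Equation~(\ref{M}) therefore gives, uniformly in $t$,
\[
M(t)\le\int_t^\infty(4s^2-1)f_0(s)\,ds+o(1)=tf_0(t)+o(1).
\]
For each $\eta>0$ it follows that $\limsup\av{\ln M(r)}\le\int f_0\ln(tf_0+\eta)\,dt$. Letting $\eta\to0$ gives $\limsup\av{\ln M}\le\lambda_0-s_0$. The same regularization gives $\limsup\av{\ln r}\le\lambda_0$. Also $\av{\ln x}\to\lambda_0$, because $f_1\le2$, $f_1\to f_0$ in $L^1$ and the moments are bounded. Finally, $-\av{\ln f_0(r)}=s_0$ exactly.

Now average $\ln(f_2/f_0)=\ln M-\ln\mu-\ln f_0$, using Eqs.~(\ref{nu}) and (\ref{g2}):
\[
0\le\mathcal D(f_2|f_0)\le\av{\ln M}+\av{\ln r}+\ln\av\nu-2\av h-2\av{\ln x}+s_0
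\le\av{\ln r}-\lambda_0+o(1)\le o(1).
\]
This proves both statements in Eq.~(\ref{f2}).

\subsection{Moments in the inverse cascade}
\label{app:inv}

We prove Eq.~(\ref{invmom}) for $\kappa\le1/48$. The function $-\ell$ decreases when $a$ is large and positive, but increases when $a$ is negative. We correct it by a term that registers the instability of $q$ at $a<0$. Phase-dependent corrections of this general kind are used in Refs.~\cite{CZH,HLNS}.

Let $s=q^2/\kappa$, so that $Ls=\frac12-4as$ and $\Gamma(s)=s$. For $0<\eta\le1$, choose a smooth convex $G(a)$ that vanishes for $a\ge-\eta$ and equals $-a-2\eta$ for $a\le-3\eta$. Then $-1\le G'\le0$ and $LG\ge-2q^2$. The function $F_\eta=G(a)\,\eta s/(1+\eta s)$ satisfies
\begin{equation}
LF_\eta\ge\eta G(a)\frac{1/2+2|a|s}{(1+\eta s)^2}-2q^2.
\label{LF}
\end{equation}
Take $\eta=1$. For $a\le-4$ we have $G\ge|a|/2$. The first term is then at least $|a|/16$ if $s\le1$, and at least $a^2/4s$ if $s\ge1$. Using $12a^2/s+s\ge3|a|$ and $96q^2\le2s$, we obtain everywhere
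\[
48LF_1\ge3\max(-a,0)-12-3s.
\]

The quantity $Q=x+(a-1)^2+q^2$ obeys $LQ=\kappa-4q^2$. At $q=0$ it is the invariant of the bursts described in Ref.~\cite{VSBF}. Define
\[
Z=2+N+Q-\kappa\ell-48\kappa F_1.
\]
Since $0\le F_1\le|a|$, $|\partial_aF_1|\le1$, $|\partial_qF_1|\le|a|/\sqrt\kappa$ and $\ell\le x$, we have
\begin{gather*}
1+N/3+\kappa|\ell|\le Z\le4+3N+\kappa|\ell|,\qquad\Gamma(Z)/\kappa\le C_0Z,\\
LZ/\kappa\le16-|a|-s-2x/\kappa\le17-\sqrt N.
\end{gather*}

The drift of $Z$ can still be positive at bounded $N$. There we use the outward diffusion of $v$. Fix an integer $k\ge2$ and put $H=2C_0(k-1)+2$. Choose a smooth function $j$ on $[0,\infty)$, supported in some interval $[0,R]$, such that
\[
j(N)\ge H+17-\sqrt N,\qquad\int_0^\infty j\,dN=0.
\]
This is possible because the lower bound tends to $-\infty$. Let $\psi(N)\ge0$ be a smooth solution of $(N\psi')'=-j$. It is constant for $N\ge R$, and $L\psi/\kappa=-j-x(\psi''+2\psi'/\kappa)$. So $\Lambda=Z+\psi$ obeys
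\[
L\Lambda/\kappa\le-H+C(x/\kappa)\mathbf 1_{N\le R},\qquad\Gamma(\Lambda)/\kappa\le2C_0\Lambda+C,
\]
and therefore
\[
L\Lambda^k/\kappa\le k\Lambda^{k-1}\bigl[-2+C/\Lambda+C(x/\kappa)\mathbf 1_{N\le R}\bigr].
\]
On $N\le R$ we have $\Lambda\le C+\kappa|\ell|$, and $x|\ell|^{k-1}$ is bounded. Hence $\Lambda^{k-1}x/\kappa\le C(1+x/\kappa)$ there. It follows that $L\Lambda^k/\kappa\le-\Lambda^{k-1}+C_1(1+x/\kappa)$. Since $LN/\kappa=1-2x/\kappa$,
\[
L(\Lambda^k+C_1N)/\kappa\le2C_1-\Lambda^{k-1},
\]
with $C_1$ independent of $\kappa$. The sublevel sets of $\Lambda$ are compact in $\{u\ne0\}$. This proves the existence of a steady state and Eq.~(\ref{invmom}).

It remains to bound $\Pr(a<0)$. Averaging Eq.~(\ref{LF}) with $\av{q^2}=\kappa/4$ gives $\Pr(a\le-3\eta,\ s\le1/\eta)\le4\kappa/\eta^2$. Since $\av s=1/4$, we have $\Pr(s>1/\eta)\le\eta/4$. Since $f_a\le2$, we have $\Pr(-3\eta<a<0)\le6\eta$. The choice $\eta=\kappa^{1/3}$ gives the second bound in Eq.~(\ref{lock}).

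\end{document}
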